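# Arrested melting of a disordered quantum crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** The corner of a two-dimensional quantum crystal in a random field has been argued to melt logarithmically slowly, without ever localizing. The analytic basis of this claim is a divergence of the forward approximation. We prove that this divergence does not occur, and we then study the exact dynamics. For independent fields with a power-law tail of index $\alpha<2$, Cauchy fields included, the melting stops: almost surely the melted area stays bounded for all times, at every transverse field. For every other index it grows at most as $(\ln t)^{\alpha+o(1)}$. For uniformly distributed fields, arbitrarily weak disorder reduces the area from $t^2$ to $O(t^2/\ln t)$, and strong disorder freezes the corner for a stretched-exponential time. Whether uniform fields can stop the melting forever remains open.

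## I. Introduction

Whether disorder can halt the dynamics of an interacting quantum system [1] is now partly settled by theorems. In one dimension, many-body localization has been proved under an assumption on level statistics [2,3], and without it for chains with many weak links [3]. For chains whose fields have power-law tails, Ref. [3] obtains an approximate form of localization and leaves the exact one open. Rare non-resonant stretches are known to exclude normal heat conduction [4]. In general dimension, strong disorder makes the velocity of information non-perturbatively small [5], although the bound remains ballistic. Localization for all times is known for a constrained model whose configuration graph is a tree [6].

Interfaces lie between one and two dimensions, and they too have been proposed to localize [7]. In the strongly coupled quantum Ising model, an interface that starts as a corner hops among Young diagrams, and at zero longitudinal field the melted area grows as $t^2$ [8]. Balducci, Scardicchio and Vanoni [9] added a random field. From the forward approximation and from exact diagonalization they concluded that no amount of disorder localizes the corner, and that the area grows as $\ln t$. We know of no rigorous results for this disordered model.

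In this work we show that the perturbative argument against localization fails. We also show that the corner does localize for a class of disorder laws, some of them arbitrarily close in total variation to the uniform law of Ref. [9]. For the uniform law itself we prove two bounds valid at all large times, one of which needs no small parameter.

The paper is organized as follows. Section II defines the model and states the results. Section III treats the forward approximation, Sec. IV power-law tails, and Sec. V uniform fields. Section VI discusses what is left open.

## II. Model

### A. Hamiltonian and main results

Boxes are the points $i\in\{1,2,\dots\}^2$. A Young diagram $D$ is a finite set of boxes closed under decreasing either coordinate. A box is *flippable* in $D$ if adding or removing it gives another diagram. Let $n_i$ be the occupation of box $i$, and let $X_i$ flip it when it is flippable and give zero otherwise. The Hamiltonian of Ref. [9] is

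$$H=\sum_i e_i,\qquad e_i=h_in_i+gX_i,\qquad g>0 .$$

We write $E_S=\sum_{i\in S}h_i$, and $N=\sum_i n_i$ for the melted area. Averages in $\psi(t)=e^{-iHt}|\emptyset\rangle$ are denoted by $\langle\cdot\rangle_t$, and disorder averages by $\mathbb E$. We set

$$M(t)=\sup_{0\le s\le t}\langle N\rangle_s .$$

The fields are independent and identically distributed, with one of two laws:

- **(U)** uniform on $[-W/2,W/2]$, as in Ref. [9];
- **(P)** a density obeying $c_1\le\rho(h)(1+|h|)^{1+\alpha}\le c_2$, with $\alpha,c_1,c_2>0$.

Law (P) includes the Cauchy law, as well as the uniform law with an arbitrarily small Cauchy admixture.

In the forward approximation [10], the amplitude of a diagram with $r$ boxes and its growth rate are

$$\Psi(D)=\sum_{\emptyset=D_0\subset\dots\subset D_r=D}\ \prod_{k=1}^r\frac{g}{-E_{D_k}},\qquad Z_r=\frac1r\ln\max_{N(D)=r}|\Psi(D)|,$$

where each step adds one box. Localization is signalled by $\limsup Z_r<0$. Reference [9] argues that $Z_r$ diverges, at a rate between $\ln r$ and $\sqrt r$.

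**Theorem 1.** Under (U), $\mathbb EZ_r\le\ln(81g/W)+4/\sqrt r$, and almost surely $\limsup Z_r\le\ln(81g/W)$. Thus the forward approximation predicts localization for $W>81g$.

**Theorem 2.** Under (P), for every $g$, the following hold almost surely.

(a) If $\alpha<2$, then $\sup_t\langle N^q\rangle_t<\infty$ for every $q$. In particular, $|\emptyset\rangle$ has pure point spectral measure.

(b) If $\alpha\ge2$, then $M(t)\le(\ln t)^{\alpha+o(1)}$.

**Theorem 3.** Under (U), for every $W>0$ and $gt\ge3^6$,

$$\mathbb EM(t)\le C(gt)^{3/2}+C\,\frac{g^2}{W^2}\,\frac{(gt)^2}{\ln gt}.$$

Almost surely, $M(t)$ obeys the same bound for all large $t$.

**Theorem 4.** Under (U), if $\epsilon=g/W$ is below an absolute constant, then for all $t$,

$$\mathbb EM(t)\le\epsilon^{1/100}+(gt)^2\exp(-\epsilon^{-1/2000}).$$

Constants $c,C$ are absolute under (U). Under (P) they may depend on $\rho$, on $g$ and on the exponent $\gamma$ of Sec. IV.

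### B. Locality on the Young lattice

There are at most $e^{3\sqrt r}$ diagrams with $r$ boxes. Each diagonal contains at most one flippable box. A diagram with $k$ removable boxes has $k+1$ addable ones and area at least $k(k+1)/2$. Hence the number of flippable boxes satisfies

$$\nu\le3\sqrt{N+1}.\tag{1}$$

By Carleman's criterion, $H$ is therefore essentially self-adjoint on finitely supported vectors. The Dyson series in $g$ bounds the component of $\psi(t)$ with $N=r$ by $\sum_{k\ge r}(Cgt)^k/\sqrt{k!}$. This justifies the time derivatives below, and it gives $\|N\psi(t)\|\le C(1+gt)^2$.

Let $\|O\|_*$ be the supremum of the absolute row and column sums of a matrix. This norm is submultiplicative and dominates the operator norm. If $O$ is Hermitian, $\pm O$ is bounded by the diagonal matrix of its absolute row sums.

For a finite set $S$, let $S^+$ be $S$ together with its nearest neighbours. We say that $S'$ *touches* $S$ if it meets $S^+$. Let $\mathcal L_S$ be the unital algebra generated by $X_i,n_i$ with $i\in S$. The following properties are immediate.

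- **(L1)** Elements of $\mathcal L_S$ change only boxes in $S$, with amplitudes that depend only on the occupations in $S^+$.
- **(L2)** $\mathcal L_S$ and $\mathcal L_{S'}$ commute unless $S$ and $S'$ touch.
- **(L3)** $\mathcal L_S$ is preserved if each matrix entry is multiplied by a function of the changes of the $n_i$. To see this, split each $X_i$ into $n_iX_i+X_in_i$.
- **(L4)** If $D$ has no flippable box in $S$, then $|D\rangle$ is a common eigenvector of $\mathcal L_S$.

## III. Perturbation theory estimates

The sum defining $\Psi(D)$ typically has about $\sqrt{r!}$ terms, and Ref. [9] infers a divergence from this number. The terms have signs, however. Cancellations among orderings of independent processes are familiar [11]. Here they remove the entire factorial, although all the boxes are connected. We use the representation of such sums as integrals over cones [12].

### A. From paths to trees

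Form a graph on $D\cup\{*\}$. Draw an edge from each box to its right and upper neighbours in $D$, and from each removable box to the extra vertex $*$. For an edge $e$ of a spanning tree, let $S_e$ be the set of boxes that $e$ separates from $*$.

**Lemma 1.** There is a set $\mathcal T$ of at most $4^r$ spanning trees, independent of the fields, such that

$$\Psi(D)=g^r\sum_{T\in\mathcal T}\pm\prod_{e\in T}\frac1{E_{S_e}}.\tag{2}$$

*Proof.* Both sides are rational, so we may assume that all $h_i>0$. Put $s_*=0$ and consider the polyhedron

$$\mathcal P_w=\{s\in\mathbb R^D:\ s_i-s_j\ge w_e\text{ for every edge }e=(i\to j)\}.$$

Split the cone $\mathcal P_0$ according to the order of the coordinates. Each order corresponds to a path from $\emptyset$ to $D$. Integrating over the gaps between consecutive coordinates gives

$$\int_{\mathcal P_0}e^{-h\cdot s}ds=\Psi(D)/(-g)^r.$$

Now take generic $w_e>0$. Exactly $r$ constraints are saturated at each vertex $v$ of $\mathcal P_w$. They are linearly independent, so they form a spanning tree $T$.

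Brion's theorem [13] states that the exponential integral over a polyhedron containing no line equals the sum of the analytically continued integrals over its vertex cones. At $v$, the variables $u_e=s_i-s_j-w_e\ge0$, $e\in T$, are coordinates with unit Jacobian, and $h\cdot s=h\cdot v+\sum_e\pm u_eE_{S_e}$. The vertex therefore contributes $\pm e^{-h\cdot v}/\prod_eE_{S_e}$.

Scaling $w$ to zero leaves the trees unchanged and sends each $v$ to zero, which proves Eq. (2). A tree is fixed by the edge through which each box is joined towards $*$, and each box has degree at most four. ∎

### B. Application to the melting process

For every real $b$ we have $\mathbb E|h_i-b|^{-3/4}\le4(2/W)^{3/4}$. In a tree term, integrate the fields starting from the neighbours of $*$ and moving towards the leaves. At its turn, each field appears in exactly one remaining denominator. Since $|\cdot|^{3/4}$ is subadditive,

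$$\mathbb E|\Psi(D)|^{3/4}\le\big[16\,(2g/W)^{3/4}\big]^r\le(81g/W)^{3r/4}.$$

Summing over diagrams gives $\mathbb Ee^{3rZ_r/4}\le e^{3\sqrt r}(81g/W)^{3r/4}$. Jensen's inequality yields the first claim of Theorem 1. Markov's inequality and the Borel–Cantelli lemma yield the second. ∎

## IV. Localization for power-law tails

Sparse high barriers are a classical route to one-particle localization [14]. Here a large field is not a barrier by itself, since the interface can supply the energy to flip it. We show that suitably isolated large fields form cages whose leakage is far smaller than their level spacing.

### A. Pins

Set $\gamma=\alpha/2$ if $\alpha<2$, and otherwise fix any $\gamma\in(0,1)$. For large $x$, let $m=\lfloor c_*x^\gamma\rfloor$, where $c_*\le1/2$ is a small constant. A box $o$ is an *$x$-pin* if $x<|h_o|\le2x$ and

$$\sum_{i\in S\setminus\{o\}}|h_i|\le\frac x2\quad\text{for every connected }S\ni o\text{ with at most }m\text{ boxes}.\tag{3}$$

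**Lemma 2.** Condition (3), which is independent of $h_o$, has probability at least $1/2$.

*Proof.* This is a lattice-animal estimate [15]. Mark the boxes other than $o$ with $|h_i|>y$. Each is marked with probability $p\le C(1+y)^{-\alpha}$.

Suppose a set $S$ as in (3) contains $k$ marks. A walk around a spanning tree of $S$ visits them in an order of total $\ell^1$ length at most $2m$. The number of such sequences starting from $o$ is at most

$$2^{2k}\binom{2m+2k}{2k}\le(4em/k)^{2k}.$$

With $u=4em\sqrt p$, the largest number of marks in any $S$ thus has mean at most $\sum_k\min\{1,(u/k)^{2k}\}\le3u$. Integrating over $y$,

$$\mathbb E\max_S\sum_{i\in S\setminus\{o\}}\min(|h_i|,x)\le Cm\int_0^x(1+y)^{-\alpha/2}dy\le\frac x4$$

for small $c_*$ and large $x$. By Markov's inequality, the maximum is at most $x/2$ with probability at least $1/2$. In that case the truncation at $x$ has no effect. ∎

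Let $r=\lfloor m/8\rfloor$, and let $\Lambda$ be the square of side $2r+1$ centred at $o$, intersected with the quadrant.

**Lemma 3.** For an $x$-pin $o$ there is an anti-Hermitian $A\in\mathcal L_\Lambda$, determined by the fields in $\Lambda$, such that $\tau_o=e^{-A}n_oe^A$ satisfies

$$\|[H,\tau_o]\|\le\exp(-cx^\gamma\ln x).$$

*Proof.* We use a Schrieffer–Wolff rotation and its linked-cluster property [16]. Put $H_0=\sum_{i\in\Lambda}h_in_i$ and $X=\sum_{i\in\Lambda}X_i$, so that $\|X\|_*\le4r+1$.

Let $\mathsf K$ keep only the matrix entries that change $n_o$ and have $|E_{D'}-E_D|\ge x/2$. Let $\Gamma$ keep the same entries and divide them by $E_{D'}-E_D$. Then $[H_0,\Gamma O]=\mathsf KO$ and $\|\Gamma O\|_*\le2\|O\|_*/x$.

For complex $|z|\le z_0=x/(1000r)$, consider the equation

$$\Theta=e^{\mathrm{ad}_A}(zX)-\sum_{j\ge1}\frac{\mathrm{ad}_A^j(\mathsf K\Theta)}{(j+1)!},\qquad A=\Gamma\Theta .$$

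On the ball $\|\Theta\|_*\le x/100$ in $\mathcal L_\Lambda$ we have $\|A\|_*\le1/50$, while $\|zX\|_*\le x/200$. The right-hand side therefore maps the ball to itself and is a contraction. Its fixed point is analytic in $z$, vanishes at $z=0$, and is Hermitian for real $z$. Since $[A,H_0]=-\mathsf K\Theta$,

$$e^A(H_0+zX)e^{-A}=H_0+\Theta-\mathsf K\Theta .$$

By induction, using (L2) and (L3), the coefficient of $z^j$ in $\Theta$ is a sum of elements of algebras $\mathcal L_S$ with $S$ connected and of at most $j$ boxes. For $j\le m$, condition (3) shows that $\mathsf K$ keeps every entry of this coefficient that changes $n_o$. Hence $[H_0+zX,\tau_o(z)]=O(z^{m+1})$.

Likewise, the coefficient of $z^j$ in $\tau_o(z)$ involves only connected sets that contain $o$ and have at most $j+1$ boxes. For $j<r$ it commutes with every $X_i$, $i\notin\Lambda$.

The function $[H_0+z\sum_{i\in\Lambda^+}X_i,\tau_o(z)]$ thus vanishes to order at least $r$, and its norm on the disc is at most $Cx$. At $z=g$ it equals $[H,\tau_o]$. The Schwarz lemma bounds this by $Cx(g/z_0)^r$, and $g/z_0\le Cx^{\gamma-1}$. ∎

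### B. Cages

**Lemma 4.** Almost surely, for all large $k$ there are orthogonal projectors $P_k$, independent of $h_{(1,1)}$, with the following properties. With $x=2^k$:

1. $\|[H,P_k]\|\le\delta_k:=\exp(-cx^\gamma\ln x)$;
2. the range of $P_k$ lies in the subspace $N\le N_k:=Cx^\alpha(\ln x)^{3/2}$;
3. $[P_k,P_{k+1}]=0$, $P_k|\emptyset\rangle=|\emptyset\rangle$, and $P_k\to1$ strongly.

*Proof.* Choose $a=2^J$ with $x^\alpha\sqrt{\ln x}\le a<2x^\alpha\sqrt{\ln x}$. Consider the disjoint rectangles of area $a$,

$$\mathcal R_j=[2^j,2^{j+1})\times[2^{J-j},2^{J-j+1}),\qquad 0\le j\le J .$$

Cut the long side of each into $q$ equal slabs, where $q$ is a power of two with $q\le(\ln x)^{1/4}<2q$. A slab has thickness at least $x^{\alpha/2}\ge2m$ and area at least $x^\alpha(\ln x)^{1/4}$.

Let $p=\mathbb P(x<|h|\le2x)\asymp x^{-\alpha}$, and select $n=\lfloor1/(2p)\rfloor$ boxes in a slab. Each is a pin with probability at least $p/2$, and two given ones are both pins with probability at most $p^2$. The slab therefore contains a pin with probability at least $np/2-n^2p^2/2\ge1/10$.

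Alternate slabs are independent. So the probability that some $\mathcal R_j$ has no pin is at most $Ck\,e^{-ck^{1/4}}$, which is summable in $k$. Almost surely, for large $k$, we can take the lexicographically first pin $o_j$ in each $\mathcal R_j$. We define

$$P_k=\prod_{j=0}^J(1-\tau_{o_j}).$$

Consider an $x$-pin and another pin of height $x'\in\{x,2x\}$. The first has a field exceeding $x'/2$ in modulus, so by (3) their $\ell^1$ distance is at least $m(x')$. Their squares do not touch. All factors in $P_k$ and $P_{k+1}$ thus commute, and Lemma 3 gives property 1.

Every box of $\mathcal R_j$ has a coordinate at least $\sqrt a\gg m$. The construction therefore does not involve $h_{(1,1)}$. By (L4), $P_k|D\rangle=|D\rangle$ for $D=\emptyset$, and for any fixed $D$ once $k$ is large. This proves property 3.

Finally, a diagram that avoids all the $o_j$ lies under the hyperbola $i_1i_2=8a$, so its area is at most $8a(1+\ln8a)$. The rotations change at most $(J+1)(2r+1)^2\le Cx^\alpha\ln x$ boxes. This proves property 2. ∎

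### C. Proof of Theorem 2

*Part (b).* Properties 1 and 3 give $\|(1-P_k)\psi(t)\|\le\delta_kt$. By property 2,

$$M(t)\le N_k+C(1+gt)^2\delta_kt .$$

Choose $k$ with $\ln t\le x^\gamma<2\ln t$. The last term tends to zero, so $M(t)\le C(\ln t)^{\alpha/\gamma}(\ln\ln t)^{3/2}$ for large $t$. Now let $\gamma\uparrow1$.

*Part (a).* Fix all fields except $h_{(1,1)}$, and denote the remaining average by $\mathbb E_1$. Since $n_{(1,1)}=1-|\emptyset\rangle\langle\emptyset|$,

$$H':=H-h_{(1,1)}=\hat H-h_{(1,1)}|\emptyset\rangle\langle\emptyset|,$$

with $\hat H$ independent of $h_{(1,1)}$. For a rank-one family, the spectral measure of the perturbing unit vector integrates to Lebesgue measure over the coupling [17]. Hence, for every fixed interval $I$,

$$\mathbb E_1\|1_I(H')|\emptyset\rangle\|^2\le\|\rho\|_\infty|I| .\tag{4}$$

The projector $\Pi_k=P_{k+1}(1-P_k)$ annihilates $|\emptyset\rangle$. Therefore $\Pi_kH'\Pi_k$ does not depend on $h_{(1,1)}$. Let $u$ be one of its normalized eigenvectors in the range of $\Pi_k$, with eigenvalue $\lambda$. Then

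$$\|(H'-\lambda)u\|\le\|[H,\Pi_k]\|\le2\delta_k .$$

Splitting the spectrum of $H'$ into $I=[\lambda-\eta,\lambda+\eta]$ and its complement gives

$$\sup_t|\langle u|\psi(t)\rangle|\le\|1_I(H')|\emptyset\rangle\|+2\delta_k/\eta .$$

Take $\eta=\delta_k^{2/3}$, square, apply Eq. (4), and sum over $u$. The result is

$$\mathbb E_1\sup_t\|\Pi_k\psi(t)\|^2\le C\,\delta_k^{2/3}\operatorname{rank}\Pi_k .$$

By property 2, the rank is at most $\exp[Cx^{\alpha/2}(\ln x)^{3/4}]$. On the other hand $\delta_k=\exp(-cx^{\alpha/2}\ln x)$, and this is where $\alpha<2$ enters. For large $k$ the right-hand side is thus at most $\exp(-2x^{\alpha/2})$.

Property 3 gives $\|(1-P_k)\psi\|\le\|\Pi_k\psi\|+\|(1-P_{k+1})\psi\|$. Iterating, and using $P_j\to1$,

$$\mathbb E_1\sup_t\|1_{N>N_k}\psi(t)\|\le\sum_{j\ge k}\exp(-2^{j\alpha/2}).$$

This remains summable in $k$ after multiplication by any power of $N_{k+1}$. All moments of $N$ are therefore almost surely bounded in time. The orbit of $|\emptyset\rangle$ is then precompact, so its spectral measure is pure point. ∎

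## V. Dynamics for uniform fields

### A. Energy conservation at any disorder

For weights $\beta_i$, define $F=\sum_i\beta_ie_i$. Since $[n_i,X_j]=0$ for $i\ne j$, the fields drop out of its time derivative:

$$[H,F]=g^2\sum_{\langle ij\rangle}(\beta_j-\beta_i)[X_i,X_j].\tag{5}$$

We look for a slowly varying $\beta$ that makes $F$ large on every large diagram. In two dimensions, each length scale contributes equally to $\sum_i\beta_ih_i$, while the gradients add only in quadrature. This is the mechanism of the Ajtai–Komlós–Tusnády matching theorem [18], whose multiscale construction we adapt. Related matching estimates control the statics of the random-field Ising model [19].

Let $L(D)$ be the sum of the lengths of the first row and the first column.

**Lemma 5.** Let $K\ge1$ and $\ell=3^K$. There are random weights with $|\beta_i|\le\ell$, and $|\beta_i-\beta_j|\le10\sqrt K$ for neighbours, such that for all $D$,

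$$\sum_{i\in D}\beta_ih_i\ge cWK\,N(D)-CW\ell^3\,[L(D)+B].\tag{6}$$

Here $B\ge0$ is random, with $\mathbb P(B>b)\le Ce^{-cb}$.

*Proof.* Tile the quadrant with $\ell\times\ell$ squares, and cut each into two right triangles, which form generation $0$. Repeatedly divide each triangle into nine congruent ones.

A triangle $\Delta$ of leg $3s$ acquires exactly one interior vertex in this division. Let $\phi_\Delta$ equal $s$ there, vanish at the other vertices and outside $\Delta$, and be affine on the nine pieces. Then $|\nabla\phi_\Delta|\le\sqrt2$ and $\int_\Delta\nabla\phi_\Delta=0$.

The variable $\xi_\Delta=\sum_i\phi_\Delta(i)h_i$ has variance at least $cW^2s^4$. Its fourth moment is at most three times its squared variance. By the Paley–Zygmund inequality, $|\xi_\Delta|\ge c_0W\,\mathrm{area}(\Delta)$ with probability at least $3/16$. We then call $\Delta$ *large*.

Start from $\beta=0$ and go through generations $0,\dots,K-1$. On each triangle of the current generation, $\beta$ is affine. If $|\nabla\beta|\le8\sqrt K$ there, call the triangle *active* and add $\mathrm{sgn}(\xi_\Delta)\phi_\Delta$ to $\beta$. The final function vanishes on tile boundaries and obeys the two stated bounds.

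For every realization, the gradients added in different generations are orthogonal in $L^2$ of the tile. The mean square gradient therefore never exceeds $2K$. So at most a fraction $1/32$ of the triangles of each generation is inactive.

Let $f$ be the fraction of large triangles in a tile, averaged over generations. Then

$$\sum_{i\in\text{tile}}\beta_ih_i=\sum_{\Delta\text{ active}}|\xi_\Delta|\ge c_0W\ell^2K\,(f-1/32)_+ .$$

Since $\mathbb Ef\ge3/16$, a tile has $f\ge1/16$ with probability at least $1/8$. Such tiles are called *good*, and they occur independently.

Define $B$ as the supremum, over Young diagrams made of tiles, of $1/16$ times the number of tiles minus the number of good ones. Hoeffding's inequality gives $\mathbb P(B>b)\le\sum_{n>16b}e^{3\sqrt n-n/128}$, as required.

The tiles contained in $D$ form a Young diagram. Each diagonal of tiles has at most one partly filled tile, so there are at most $L(D)$ of these. Each contributes at least $-W\ell^3$ to the sum, and at most $\ell^2$ to $N$. Together with $K\le\ell$, this proves Eq. (6). ∎

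*Proof of Theorem 3.* The absolute row sums of Eq. (5) are at most $Cg^2\sqrt K\,\nu$, and those of $g\sum_i\beta_iX_i$ are at most $g\ell\nu$. The first row and the first column have at most two flippable boxes each, so $\langle L\rangle_t\le4gt$.

Since $\langle F\rangle_0=0$, Eqs. (1) and (6) give

$$cWK\,M(t)\le CW\ell^3(gt+B)+C(g\ell+g^2\sqrt K\,t)\sqrt{M(t)+1}.$$

Choose $K$ with $\ell\le(gt)^{1/6}<3\ell$, so that $K\asymp\ln gt$. Solving for $M(t)$,

$$M(t)\le C(gt)^{1/2}(gt+B)+\frac{Cg^4t^2}{W^2\ln gt}.$$

Averaging proves the first claim. For the second, the Borel–Cantelli lemma gives $B\le K$ for all large $K$, almost surely. ∎

### B. Strong disorder

Set $W=1$ and $R=\lceil\epsilon^{-1/2000}\rceil$. Let $\Lambda$ be the square of side $2R+1$ centred at a box $o$, intersected with the quadrant. We use iterated rotations, as in Refs. [2,4]. Only $O(\ln(1/\epsilon))$ steps are needed, which avoids any assumption on level statistics.

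**Lemma 6.** Outside an event of probability $p\le CR^4\epsilon^{1/40}$, determined by the fields in $\Lambda$, there is a unitary $U\in\mathcal L_\Lambda$ such that $\tau_o=U^\dagger n_oU$ obeys

$$\|\tau_o-n_o\|\le C\epsilon^{1/4},\qquad\|[H,\tau_o]\|\le3e^{-2R}.$$

*Proof.* For a rectangle $S\subset\Lambda$, let $|S|$ be its width plus its height. Diagrams cut out at most $2^{|S|}$ different patterns on $S$. For an operator decomposed as $O=\sum_SO_S$ with $O_S\in\mathcal L_S$, put

$$\|O\|_\mu=\sum_Se^{\mu|S|}\|O_S\|_* .$$

Assign each commutator to the smallest rectangle containing both supports. Then (L2) gives $\|[O,O']\|_\mu\le2\|O\|_\mu\|O'\|_\mu$. Define

$$y_k=\tfrac12(4/3)^k\ln(1/\epsilon),\qquad\mu_k=\tfrac18\ln(1/\epsilon)-50k .$$

Let $H_\Lambda=\sum_{i\in\Lambda}e_i$ and $H_0=\sum_{i\in\Lambda}h_in_i$. As long as $\mu_k\ge20$, we construct unitaries $U_k$ with

$$U_kH_\Lambda U_k^\dagger=\mathcal E+V,\qquad\mathcal E=H_0+Y,\qquad\|V\|_{\mu_k}\le e^{-y_k},\qquad\|Y\|_{\mu_k}\le\sum_{j<k}e^{-y_j}.$$

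Here $Y$ is diagonal and all terms are Hermitian. We also maintain $\|U_k-1\|\le1/100$. For $k=0$, take $U_0=1$ and note that $\|V\|_{\mu_0}\le(2R+1)^2\epsilon^{3/4}\le\epsilon^{1/2}$.

For one step, drop the index $k$ and put $v=e^{-y}$, $\delta=v^{1/10}$ and $\ell=\lceil y/100\rceil$.

*Resonances.* We require

$$|\mathcal E(D')-\mathcal E(D)|\ge\delta\tag{7}$$

whenever $D\neq D'$ differ only inside a rectangle $S\subset\Lambda$ with $|S|\le\ell$.

Classify such pairs by $S$, by $D'\cap S$, and by the pattern of $D$ on $S$ enlarged by $\ell$ on each side. There are at most $CR^42^{6\ell}$ classes. Within a class, (L1) shows that only terms $Y_{S'}$ with $|S'|>\ell$ can alter the energy difference. They do so by at most $4e^{-20\ell}\le\delta$. It therefore suffices that one fixed pair in each class has a difference of at least $2\delta$.

For such a pair, choose a box $i$ where $D$ and $D'$ differ, and fix all other fields. Let $h_i,\tilde h_i$ be two values for which the earlier steps succeeded. The vectors $\phi=U^\dagger|D\rangle$ and $\tilde\phi=\tilde U^\dagger|D\rangle$ are within $1/100$ of $|D\rangle$, and they are eigenvectors up to an error $v$. Evaluating $\langle\tilde\phi|(\tilde H_\Lambda-H_\Lambda)|\phi\rangle$ in two ways gives

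$$\big|\tilde{\mathcal E}(D)-\mathcal E(D)-(\tilde h_i-h_i)\,n_i(D)\big|\le\tfrac1{20}|\tilde h_i-h_i|+3v .$$

The same holds for $D'$, which has the other value of $n_i$. The values of $h_i$ for which $|\mathcal E(D')-\mathcal E(D)|<2\delta$ thus form a set of diameter at most $C\delta$. The step fails with probability at most $CR^42^{6\ell}\delta\le CR^4e^{-y/20}$. Summing over the steps gives the stated $p$.

*Rotation.* Split $V=V^{\rm d}+V^<+V^>$ into its diagonal part, the off-diagonal terms with $|S|\le\ell$, and the rest. We invert energy differences with a filter, as in quasi-adiabatic continuation [20].

Take a smooth, real, odd function equal to $1/\omega$ for $|\omega|\ge1$, and write it as $\int w(s)e^{is\omega}ds$. The function and all its derivatives are square integrable, so $\int|w|(1+|s|)^4ds<\infty$. Moreover, $w$ is imaginary. By Eq. (7), the anti-Hermitian operator

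$$A=\int w(\delta s)\,e^{is\mathcal E}V^<e^{-is\mathcal E}\,ds$$

solves $[\mathcal E,A]=V^<$.

To bound $A$, consider one term $V^<_S$. Conjugation by $e^{isH_0}$ preserves its support and its norm. Conjugation by $e^{isY}$ is a product of commuting isometries $\mathcal U_{S'}$, one for each $S'$ touching $S$, with $\|\mathcal U_{S'}-1\|\le2|s|\,\|Y_{S'}\|_*$. Order these rectangles by how far they extend to the right, and write

$$\prod_j\mathcal U_j=1+\sum_j(\mathcal U_j-1)\prod_{j'<j}\mathcal U_{j'} .$$

Repeat this on the remaining product for the other three directions. Each resulting term has at most four factors $\mathcal U-1$. It is supported in the smallest rectangle containing $S$ and the rectangles of these factors. Hence

$$\|e^{is\mathcal E}V^<e^{-is\mathcal E}\|_\mu\le(1+2|s|)^4v,\qquad\|A\|_\mu\le C\delta^{-5}v=Cv^{1/2}.$$

Set $U_{k+1}=e^AU_k$ and absorb $V^{\rm d}$ into $Y$. The new perturbation is

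$$V^>+\sum_{j\ge1}\Big[\frac{\mathrm{ad}_A^jV}{j!}-\frac{\mathrm{ad}_A^jV^<}{(j+1)!}\Big].$$

Its norm at $\mu-50$ is at most $e^{-50\ell}v+Cv^{3/2}\le v^{4/3}$. The norms of all the generators sum to at most $C\epsilon^{1/4}$. This closes the induction.

*Conclusion.* At the last $k$ with $\mu_k\ge20$ we have $y_k\ge c\,\epsilon^{-\ln(4/3)/400}\ge2R$. With $U=U_k$, this gives $\|[H_\Lambda,\tau_o]\|\le2e^{-2R}$.

Expanding $\tau_o$ in nested commutators gives $\|\tau_o-n_o\|_{20}\le C\epsilon^{1/4}$, and every rectangle that occurs contains $o$. Only rectangles with $|S|>R$ can touch a box outside $\Lambda$. The rest of $H$ therefore contributes at most $CRe^{-20R}$ to the commutator. ∎

*Proof of Theorem 4.* Call $o$ *bad* if the exceptional event of Lemma 6 occurs. Define

$$B=\sup_D\big[\#\{\text{bad boxes of }D\}-N(D)/2\big]\ge0 .$$

The boxes fall into $m=(2R+1)^2$ residue classes, and within each class they are bad independently. If half of a given diagram with $r$ boxes is bad, some class contains at least $k=\lceil r/2m\rceil$ of its bad boxes. This has probability at most $m(2emp)^k\le me^{-r/m}$.

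Diagrams with $r\le r_0=36m^2$ lie inside $[1,r_0]^2$. Treating them separately,

$$\mathbb EB\le r_0^3p+m\sum_{r>r_0}re^{3\sqrt r-r/m}\le C\epsilon^{1/60}.$$

Let $Q$ be the sum of $\tau_o$ over the boxes that are not bad. By (L4), both $\tau_o-n_o$ and $[H,\tau_o]$ annihilate every diagram with no flippable box in $\Lambda^+$. A given diagram has such a box for at most $CR^2\nu$ choices of $o$. Lemma 6 and Eq. (1) then give

$$Q\ge\tfrac12N-B-CR^2\epsilon^{1/4}\sqrt{N+1},\qquad\pm i[H,Q]\le CR^2e^{-2R}\sqrt{N+1},$$

as well as $\langle Q\rangle_0\le CR^2\epsilon^{1/4}$.

It follows that $M\le2B+b\sqrt{M+1}$, where $b=CR^2(\epsilon^{1/4}+e^{-2R}t)$. Hence

$$M\le4B+2b+b^2\le4B+\epsilon^{1/10}+2\epsilon^{-1/10}b^2 .$$

Averaging, and recalling that $gt=\epsilon t$ in these units, proves the theorem for small $\epsilon$. ∎

### C. Entanglement growth

The entanglement entropy $S_E$ across any cut is at most the Shannon entropy of the probabilities $|\langle D|\psi(t)\rangle|^2$. Euler's product gives $\ln\sum_De^{-\lambda N(D)}\le\pi^2/(6\lambda)$ for $\lambda>0$. Therefore $S_E\le\lambda\langle N\rangle_t+\pi^2/(6\lambda)$, and optimizing over $\lambda$ yields

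$$S_E(t)\le\pi\sqrt{2\langle N\rangle_t/3}.$$

Under (P) with $\alpha<2$, the entanglement is thus bounded for all times. Under (U) it is $O(t/\sqrt{\ln t})$ for every $W>0$. The linear growth expected at weak disorder in Ref. [9] can only be transient.

## VI. Discussion

### A. Limits of validity

All results concern the infinite-coupling Hamiltonian of Ref. [9] and the corner initial state. Theorem 1 is an upper bound, and does not show that the threshold of the forward approximation is nonzero. Theorem 3 improves on ballistic growth only once $\ln gt$ exceeds a multiple of $g^2/W^2$. The exponents in Theorem 4 are not optimized, and the disorder it requires is far beyond the numerically studied range.

For uniform fields we have proved neither localization for all times nor a logarithmic law. The argument of Sec. IV needs cages of every size, whereas Lemma 6 supplies dressed spins at a single scale.

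### B. Comparison with the numerical evidence

The growth of $Z_r$ seen in Ref. [9] for $r\le45$ cannot continue indefinitely, by Theorem 1. The logarithmic fits for the area are not excluded by our bounds, and Theorem 4 is consistent with the rapid decrease of their slope with $W$. The drift of the level statistics in Ref. [9] concerns typical eigenstates of truncated systems, which we have not addressed.

### C. Final considerations

Quenched disorder can stop the coherent melting of a crystal. An arbitrarily small admixture of fields with tail index below two does so at every transverse field, and any power-law tail makes the growth at most polylogarithmic. Kinetic constraints therefore do not by themselves prevent the corner from localizing. For uniform fields the melting velocity vanishes at every disorder strength, and the perturbative argument against localization no longer stands. The existence of a transition for that law should be regarded as open.

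## References

[1] D. M. Basko, I. L. Aleiner and B. L. Altshuler, Ann. Phys. **321**, 1126 (2006).

[2] J. Z. Imbrie, J. Stat. Phys. **163**, 998 (2016).

[3] D. S. Borgnia *et al.*, arXiv:2612.43760.

[4] W. De Roeck, L. Giacomin, F. Huveneers and O. Prośniak, arXiv:2408.04338.

[5] B. T. McDonough, M. Lemm and A. Lucas, arXiv:2510.11831.

[6] B. Jobst, S. Warzel, A. Altland and F. Pollmann, arXiv:2611.21445; M. Aizenman and S. Warzel, arXiv:2612.20145.

[7] M. Pretko and R. M. Nandkishore, arXiv:1712.04943.

[8] F. Balducci, A. Gambassi, A. Lerose, A. Scardicchio and C. Vanoni, arXiv:2203.09495 and arXiv:2209.08992.

[9] F. Balducci, A. Scardicchio and C. Vanoni, *Slow melting of a disordered quantum crystal*, arXiv:2207.11246.

[10] F. Pietracaprina, V. Ros and A. Scardicchio, arXiv:1508.05097.

[11] V. Ros, M. Müller and A. Scardicchio, arXiv:1406.2175.

[12] A. Boussicault, V. Féray, A. Lascoux and V. Reiner, arXiv:1008.3278.

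[13] M. Brion, Ann. Sci. Éc. Norm. Supér. **21**, 653 (1988); A. Barvinok, *Integer Points in Polyhedra* (EMS, 2008).

[14] B. Simon and T. Spencer, Commun. Math. Phys. **125**, 113 (1989); W. Kirsch, S. Molchanov and L. Pastur, Funct. Anal. Appl. **24**, 176 (1990).

[15] J. B. Martin, Stoch. Process. Appl. **98**, 43 (2002).

[16] S. Bravyi, D. P. DiVincenzo and D. Loss, Ann. Phys. **326**, 2793 (2011).

[17] B. Simon and T. Wolff, Commun. Pure Appl. Math. **39**, 75 (1986).

[18] M. Ajtai, J. Komlós and G. Tusnády, Combinatorica **4**, 259 (1984); M. Talagrand, *Upper and Lower Bounds for Stochastic Processes* (Springer, 2014).

[19] J. Ding and M. Wirth, Duke Math. J. **172**, 1781 (2023).

[20] M. B. Hastings, arXiv:1001.5280.
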